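\documentclass[letterpaper, 11pt, reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
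\newcommand{\s}{\sigma}
\newcommand{\ta}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\baselineskip = 14pt

\title[Triviality of the stochastic NLW]
{Triviality of stochastic nonlinear wave equations with higher order nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional defocusing stochastic nonlinear wave equation, forced by a truncated space-time white noise and not renormalized. We prove that its solutions tend to $0$ as space-time distributions when the truncation is removed. This holds for every odd power, with or without damping, and for deterministic initial data. Among power nonlinearities, triviality was known only for the damped cubic equation with specially prepared random data, and our result settles three questions left open by Oh, Okamoto, and Robert. By an artificial renormalization and a second order expansion, we reduce the problem, in law, to an effective equation with a divergent mass. For high powers this equation is not perturbative, and we control it by a free energy inequality. We also prove triviality for the Galerkin approximation of the hyperbolic $\Phi^4_3$-model with prepared data.
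\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Let $k\ge3$ be an odd integer and let $\g\ge0$. We study the following stochastic nonlinear wave equation (SNLW) on $\T^2=(\R/2\pi\Z)^2$:
\begin{equation}\label{SNLW}
\begin{cases}
\LL u_N+u_N^k=\sqrt2\,\al_N\PP_N\xi\\
(u_N,\dt u_N)|_{t=0}=(u_0,u_1),
\end{cases}
\qquad \LL:=\dt^2+\g\dt-\Delta .
\end{equation}
Here, $u_N$ is real-valued, $\xi$ is a space-time white noise, and $\PP_N$ is the projector onto the frequencies $\{|n|\le N\}$. The data belong to $\HH^s=H^s\times H^{s-1}$. The noise strengths $\al_N>0$ satisfy
\begin{equation}\label{strong}
\sup_N\al_N<\infty\qquad\text{and}\qquad\lim_{N\to\infty}\al_N^2\log N=\infty ,
\end{equation}
the main example being $\al_N\equiv1$.

The linear equation driven by $\xi$ has only distribution-valued solutions. Gubinelli, Koch, and Oh \cite{GKO} obtained a non-trivial limit as $N\to\infty$ after replacing $u_N^k$ by a Wick power; see also \cite{GKOT}. Without this renormalization, one expects the limit to retain no trace of the data or of the noise. This phenomenon is called \emph{triviality}. For the stochastic Allen--Cahn equation on $\T^2$, it was conjectured by Ryser, Nigam, and Tupper \cite{RNT} and proved by Hairer, Ryser, and Weber \cite{HRW}. For wave equations with a bounded nonlinearity, the limit solves a linear equation \cite{AHR,ORSW}. The first result for a wave equation with a power nonlinearity is due to Oh, Pocovnicu, and Tzvetkov \cite{OPT}, who treated the unforced cubic equation on $\T^3$ with rough random data. Building on \cite{HRW,OPT}, Oh, Okamoto, and Robert obtained the following statement.

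\begin{maintheorem}[{\cite[Theorem 1.1]{OOR}}]\label{THM:OOR}
Let $k=3$ and $\g=1$, and assume \eqref{strong}. There exist Gaussian random functions $(z_{0,N},z_{1,N})$, independent of $\xi$, with the following property. For any $(u_0,u_1)\in\HH^1(\T^2)$ and $T,\eps>0$, the solution to the equation in \eqref{SNLW} with the initial data $(u_0,u_1)+(z_{0,N},z_{1,N})$ tends to $0$ in probability in $H^{-\eps}([0,T];H^{-\eps}(\T^2))$.
\end{maintheorem}

In \cite[Remark 1.2\,(ii)--(iv)]{OOR}, three cases are singled out as lying beyond this theorem: the undamped equation, deterministic initial data, and nonlinearities of higher order. Our main result covers all of them simultaneously.

\begin{maintheorem}\label{THM:main}
Let $k\ge3$ be odd, $\g\ge0$, and $s>\frac32$, and assume \eqref{strong}. Then, for any $(u_0,u_1)\in\HH^s(\T^2)$ and $T,\eps>0$, the solution $u_N$ to \eqref{SNLW} tends to $0$ in probability in $H^{-\eps}([0,T];H^{-\eps}(\T^2))$ as $N\to\infty$.
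\end{maintheorem}

Let us explain why the degree matters. Put $\ld\sim\al_N^2\log N$. In \cite{HRW,OPT,OOR}, one adds and subtracts a divergent mass, chosen so that the nonlinearity becomes a Wick power of the linear solution $z$ carrying that same mass. The Duhamel operator then gains the inverse square root of the mass, and the nonlinearity becomes a small perturbation. For general $k$, the mass has size $\ld^{\frac{k-1}2}$. However, $u^k$ also contains the cubic Wick power with a coefficient of size $\ld^{\frac{k-3}2}$. The operator which multiplies by $\ld^{\frac{k-3}2}\wick{z^2}$ and then takes the Duhamel integral is thus bounded only by about
\[
\ld^{\frac{k-3}2}\ld^{-\frac{k-1}4}=\ld^{\frac{k-5}4}.
\]
This is small only when $k=3$. For large $k$, Gronwall's inequality loses more than any power of $N$. Accordingly, our proof never compares two solutions pathwise on a time interval of unit length.

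\begin{remark}\rm
(i) When $\al_N^2\log N$ has a finite limit, the solutions in Theorem \ref{THM:OOR} (with suitably modified Gaussian data) converge to a solution of a deterministic nonlinear equation \cite[Theorem 1.3]{OOR}. Hence, \eqref{strong} is the natural range for triviality.

\smallskip\noindent
(ii) We ask for more regularity of $(u_0,u_1)$ than Theorem \ref{THM:OOR} does. The condition $s>\frac32$ is used only in \eqref{yz}. We do not treat the focusing equation.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{THM:main}}
We write $\al=\al_N$ and set
\begin{equation}\label{par}
\ell=\log N,\qquad K=\ell^A,\qquad \ld=\al^2\sum_{K<|n|\le N}\frac1{|n|^2},\qquad \ta(t)=\int_0^te^{-\g t'}dt',
\end{equation}
where $A=A(k)$ is a large constant. Let $\Psi$ be the solution to
\begin{equation}\label{Psi}
\LL\Psi=\sqrt2\,\al(\PP_N-\PP_K)\xi
\end{equation}
with zero data. Its variance is $\ld\ta(t)+O(K^{-1})$.

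As in \cite{OPT}, we renormalize artificially, but we now keep all the resulting counterterms. Let $q=\frac{k-1}4$. With a standard Gaussian random variable $g$, define
\begin{equation}\label{fs}
f_\s(x)=\E\big[(x+\sqrt\s g)^k\big]=\sum_{i=0}^{2q}c_i\,\s^{2q-i}x^{2i+1}.
\end{equation}
All the coefficients $c_i$ are positive. The \emph{effective equation} for $\psi=\PP_K\psi$ is
\begin{equation}\label{eff}
\begin{cases}
\LL\psi+\PP_Kf_{\ld\ta(t)}(\psi)=\sqrt2\,\al\PP_K\xi\\
(\psi,\dt\psi)|_{t=0}=\PP_K(u_0,u_1).
\end{cases}
\end{equation}
We split its nonlinearity into a divergent mass and a remainder:
\begin{equation}\label{mass}
f_{\ld\ta(t)}(x)=m(t)x+\NN_t(x),\qquad m(t)=c_0(\ld\ta(t))^{2q}.
\end{equation}

To relate \eqref{SNLW} to \eqref{eff}, we use the other main idea of \cite{OPT}, a second order expansion
\[
u^{(1)}+u^{(2)}+w,\qquad u^{(1)}=\Psi+\psi .
\]
The first order term, in the spirit of \cite{BO96,DPD}, solves \eqref{SNLW} up to an error that is small only in negative Sobolev spaces. The second order term $u^{(2)}$ removes this error, and what is left is small in $L^2_{t,x}$. We absorb its high frequencies in $w$, and we move its low frequencies into the noise by Girsanov's theorem. This identifies the law of $u_N$ with no stability estimate at all. Girsanov shifts have been used for other purposes in, for example, \cite{MS,Tol}.

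It remains to study $\psi$. The substitution $\psi=\sqrt{\ta}\,\phi$ turns \eqref{eff}, even when $\g=0$, into a Langevin equation at the \emph{constant} temperature $\al^2$ with a time-dependent potential. Jarzynski's identity \cite{Jar,HS} then shows that the potential energy of $\phi$ grows at most like $m(t)$. By the positivity of the $c_i$, this makes $\NN_t(\psi)/m(t)$ small in $L^1$, and triviality follows on dividing \eqref{eff} by $m(t)$.

This argument cannot start at $t=0$, where $\ta$ vanishes. We start it at a small time $t_1$, by which the growth of the mass has reduced the contribution of $(u_0,u_1)$ to the size of the thermal fluctuations. On $[0,t_1]$, we use a Picard expansion of high order around the linear solution with the mass $m(t)$. For expansions of high order in other contexts, see \cite{BOP,CG,DH}.

\subsection{The cubic equation in three dimensions}
A free energy argument also applies to the hyperbolic $\Phi^4_3$-model, whose renormalized dynamics is much harder to construct; see \cite{BDNY} for the unforced case. On $\T^3$, consider the un-renormalized Galerkin approximation
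\begin{equation}\label{3d}
\begin{cases}
\LL u_N+\PP_N(u_N^3)=\sqrt{2\g}\,\PP_N\xi\\
(u_N,\dt u_N)|_{t=0}=\PP_N(u_0,u_1)+(z_{0,N},z_{1,N}).
\end{cases}
\end{equation}
Following \cite{OPT}, let $m_N\sim N$ be the positive solution to
\begin{equation}\label{gap}
m_N=3\sum_{|n|\le N}\frac1{m_N+|n|^2};
\end{equation}
see \cite[Lemma 6.1]{OPT}. We take $z_{0,N}$ and $z_{1,N}$ to be centered Gaussian functions with covariances $\PP_N(m_N-\Delta)^{-1}$ and $\PP_N$, independent of each other and of $\xi$.

\begin{maintheorem}\label{THM:3d}
Let $\g\ge0$, $(u_0,u_1)\in\HH^1(\T^3)$, and $T,\eps>0$. Then, the solution $u_N$ to \eqref{3d} tends to $0$ in probability in $H^{-\eps}([0,T];H^{-\frac12-\eps}(\T^3))$ as $N\to\infty$.
\end{maintheorem}

The triviality result in \cite{OPT} is local in time and concerns regularities above $-\frac14$. Theorem \ref{THM:3d} is global in time and reaches the regularity $-\frac12-$ of the Gibbs measure. On the other hand, the nonlinearity in \eqref{3d} is truncated and the data are prepared. We do not know how to remove these two restrictions in three dimensions.

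\subsection{Organization of the paper}
Section \ref{SEC:tools} collects the tools. We study the effective equation on $[0,t_1]$ in Section \ref{SEC:layer} and on $[t_1,T]$ in Section \ref{SEC:late}. The second order expansion and the proof of Theorem \ref{THM:main} are in Section \ref{SEC:proof}. Theorem \ref{THM:3d} is proved in Section \ref{SEC:3d}.

\section{Notations and tools from stochastic analysis}\label{SEC:tools}

\subsection{Notations}
We normalize the measure of $\T^d$ to be $1$ and write $\xi=\dt W$, where $W$ is a cylindrical Wiener process on $L^2(\T^d)$, defined on $(\Om,\mathcal F,P)$. The space $H^b([0,T];H^s)$ consists of the restrictions of functions with $\jb\tau^b\jb n^s\ft u(\tau,n)\in L^2_\tau\ell^2_n$ and carries the quotient norm.

We fix $T$ and take $N$ large. Implicit constants may depend on all the fixed parameters, including $A$, but not on $N$. Exponents $C$ in bounds of the form $\ell^C$ depend \emph{only} on $k$. An event holds with high probability if its probability tends to $1$ as $N\to\infty$.

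For deterministic quantities, $X\prec Y$ means that $X\les_\dl\ld^\dl Y$ for every $\dl>0$, uniformly in time. For a random $X$, it means that, for every $\dl>0$, we have $X\le\ld^\dl Y$ with high probability. By Markov's inequality, $\E|X|\prec Y$ implies $X\prec Y$. From \eqref{strong} and \eqref{par}, we have
\begin{equation}\label{par2}
\ld\sim\al^2\ell\to\infty,\qquad\ld\les\ell,\qquad\al^{-2}\le\ell,\qquad\al^2\log K\prec1 .
\end{equation}
The last bound holds since $\log K\les\log\ld+|\log\al|$. On $[0,T]$, we have $\ta(t)\sim t$ and $\ta'+\g\ta=1$.

For fixed $N$, the equation \eqref{SNLW} can be solved pathwise. Indeed, replace $\PP_NW$ by any continuous path in the range of $\PP_N$ starting at $0$, let $Z$ be the corresponding linear solution with zero data, and write $u_N=Z+v$. Sobolev's inequality gives local well-posedness for $v$ in $\HH^1$. The energy
\[
E=\frac12\|\nabla_{t,x}v\|_{L^2}^2+\frac1{k+1}\int u_N^{k+1}dx
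\]
satisfies $E'\le\int u_N^k\dt Z\,dx\les\|\dt Z\|_{L^\infty}(1+E)$. Thus, the solution is global, and $u_N=\mathcal S_N(\PP_NW)$ for a continuous map $\mathcal S_N$. The finite-dimensional equations \eqref{eff} and \eqref{3d} have global solutions by the same type of estimate.

\subsection{Gaussian estimates}
Let $H_j(x;\s)$ be the Hermite polynomials with variance $\s$. We have
\begin{equation}\label{herm}
(x+y)^k=\sum_{j=0}^k\frac1{j!}f_\s^{(j)}(x)H_j(y;\s).
\end{equation}
If $X,Y$ are centered jointly Gaussian with variance $\s$, then $\E[H_j(X;\s)H_j(Y;\s)]=j!\,\E[XY]^j$. We also use the Wiener chaos estimate \cite[Theorem I.22]{Simon}: if $X$ belongs to the sum of the Wiener chaoses of degree at most $j$, then
\begin{equation}\label{hyp}
\|X\|_{L^r(\Om)}\le C_{j,r}\|X\|_{L^2(\Om)},\qquad r<\infty .
\end{equation}

\begin{lemma}\label{LEM:gir}
Let $W$ be a finite-dimensional Brownian motion on a bounded interval, and let $h$ be progressively measurable with $\int|h|^2dt<\infty$ almost surely. Set
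\[
\wt W=W+\int_0^\cdot h\,dt,\qquad\DD=\exp\Big(-\int h\cdot dW-\frac12\int|h|^2dt\Big).
\]
\textup{(i)} We have $\E[\DD\,G(\wt W)]\le\E[G(W)]$ for any measurable $G\ge0$.

\noindent
\textup{(ii)} If $\int|h|^2dt\le\eps$ almost surely, then $|P(\wt W\in S)-P(W\in S)|\le(e^\eps-1)^{\frac12}$ for any Borel set $S$.
\end{lemma}

\begin{proof}
When $\int|h|^2dt$ is bounded, Girsanov's theorem gives equality in (i). In general, we stop $h$ when this integral reaches $j$, restrict to the event that no stopping occurs, and let $j\to\infty$. Part (ii) follows from the equality case and $\E[\DD^2]\le e^\eps$.
\end{proof}

\subsection{Langevin dynamics with a time-dependent potential}
The next lemma is one half of Jarzynski's identity \cite{Jar}, in the form given in \cite{HS}.

\begin{lemma}\label{LEM:jar}
Let $\Gamma>0$ be smooth on $[t_1,T]$. Let $\Phi_t$ be a polynomial on $\R^D$ with coefficients smooth in $t$, such that $\Phi_t(x)\ge c|x|^2$ and $\dt\Phi_t\le C\Phi_t$. Let $X=(x,v)$ solve
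\[
dx=v\,dt,\qquad dv=-\big(\Gamma v+\nabla\Phi_t(x)\big)dt+\sqrt{2\Gamma}\,\al\,dW,\qquad X(t_1)=X_1,
\]
and set $E_t=\frac12|v|^2+\Phi_t(x)$. Then, for any continuous $G\ge0$ and $t\in[t_1,T]$,
\[
\int\E\Big[G(X(t))\,e^{-\al^{-2}\int_{t_1}^t(\dt\Phi_{t'})(x(t'))dt'}\Big]e^{-\al^{-2}E_{t_1}(X_1)}dX_1\le\int G\,e^{-\al^{-2}E_t}dX .
\]
\end{lemma}

\begin{proof}
The solution is global since $E_t$ is a Lyapunov function. Take a partition $t_1=s_0<\dots<s_j=t$ and freeze $\Gamma$ and $\Phi$ at $s_i$ on $[s_i,s_{i+1}]$. The frozen dynamics preserves the Gibbs measure $e^{-\al^{-2}E_{s_i}}dX$, and multiplication by $e^{-\al^{-2}(\Phi_{s_{i+1}}-\Phi_{s_i})}$ turns this measure into the next one. Hence, the frozen process satisfies the claim with equality, once the time integral is replaced by $\sum_i(\Phi_{s_{i+1}}-\Phi_{s_i})(x(s_{i+1}))$. The coefficients are locally Lipschitz. Therefore, for each $X_1$, the frozen process converges to $X$ uniformly in time, in probability, as the mesh tends to $0$. We conclude by Fatou's lemma.
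\end{proof}

\subsection{A criterion for triviality}

\begin{lemma}\label{LEM:crit}
Let $s\le0$ and $R=R_N\to\infty$, and let $v_N$ be random elements of $C([0,T];H^s(\T^d))$. Suppose that there exist $c,C>0$ such that, for every small $\dl>0$, there are events $\Om_N$ of high probability with
\begin{align}
\sup_{t\le T}\E\big[\ind_{\Om_N}\|v_N(t)\|_{H^s}^2\big]&\les R^\dl,\label{crit1}\\
\E\Big[\ind_{\Om_N}\Big|\int\zeta(t)\,\ft v_N(t,n)\,dt\Big|\Big]&\les\rho^CR^{-c}\|\zeta\|_{C^2}\label{crit2}
\end{align}
for all $1\le\rho\le R^c$, $|n|\le\rho$, and $\zeta\in C_c^2((\rho^{-1},T))$. Then, $v_N\to0$ in probability in $H^{-\eps}([0,T];H^{s-\eps})$ for any $\eps>0$.
\end{lemma}

\begin{proof}
We may assume $\eps\le\frac12$. Let $\rho=R^\kappa$. Choose $\chi\in C_c^\infty((\rho^{-1},T);[0,1])$ equal to $1$ on $[2\rho^{-1},T-\rho^{-1}]$, with $|\chi^{(j)}|\les\rho^j$. Let $F(\tau,n)$ be the space-time Fourier transform of $\chi v_N$ and let $Q=\{|\tau|,|n|\le\rho\}$. Then,
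\[
\|\ind_{[0,T]}v_N\|_{H^{-\eps}H^{s-\eps}}^2\les\|(1-\chi)v_N\|_{L^2_TH^s}^2+\rho^{-2\eps}\|v_N\|_{L^2_TH^s}^2+\|F\|_{L^\infty(Q)}\|F\|_{L^1(Q)} .
\]
On $\Om_N$, the first two terms have expectation $O(\rho^{-2\eps}R^\dl)$. Moreover, $\|F\|_{L^\infty(Q)}\les\rho^{|s|}\|v_N\|_{L^2_TH^s}$, while \eqref{crit2} gives $\E[\ind_{\Om_N}\|F\|_{L^1(Q)}]\les\rho^{C+d+3}R^{-c}$. It suffices to take $\kappa$ small and then $\dl<\eps\kappa$.
\end{proof}

\section{On the effective equation in the initial layer}\label{SEC:layer}

We introduce the time scales
\[
t_0=\ld^{-\frac q{q+1}},\qquad t_1=t_0^{\frac q{q+1}},\qquad\bar t=\max(t,t_0),
\]
and the quantities
\[
M(t)=(\ld\bar t\,)^q,\qquad B(t)=(t_0/\bar t\,)^{\frac q2},\qquad\be=(\ld t_0)^{-1}=\ld^{-\frac1{q+1}} .
\]
Here, $M^2\sim m$ for $t\ge t_0$, $B$ will be the amplitude of the solution, and $\be$ will be the gain in each Picard iteration. We have $t_0<t_1\le\ld^{-1/9}$ and
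\begin{equation}\label{ids}
M(t)B(t)^2=M(0)=t_0^{-1},\qquad B(t_1)^2=t_1,\qquad M_1:=M(t_1)=(t_0t_1)^{-1}.
\end{equation}

\subsection{The linear equation with a growing mass}
Let $\om_n(t)=(|n|^2+M(t)^2)^{\frac12}$. The following lemma expresses the classical adiabatic invariance of the action.

\begin{lemma}\label{LEM:adia}
Let $g$ solve $g''+\g g'+(|n|^2+m(t))g=0$ and set $J=\om_n|g|^2+\om_n^{-1}|g'|^2$. Then, $J(t)\les J(t')$ for $0\le t'\le t\le T$, uniformly in $n$ and $N$.
\end{lemma}

\begin{proof}
We may assume that $g$ is real. Let $C_0$ be a large constant. On $[0,C_0t_0]$, we have $\om_n(t)\sim\om_n(0)$ and $m\les t_0^{-2}$. If $J_0$ denotes $J$ with $\om_n$ frozen at $t=0$, then
\[
J_0'\le2\om_n(0)^{-1}|t_0^{-2}-m|\,|gg'|\les t_0^{-1}J_0,
\]
and Gronwall's inequality applies.

On $[C_0t_0,T]$, let $\om=(|n|^2+m)^{\frac12}\sim\om_n$ and $b=\om'/\om^2$. Since $|m^{(j)}|\les t^{-j}m$, we have $|b|+t|b'|\les(tM)^{-1}$. In particular, $|b|\le1$ if $C_0$ is large, so that $J_1=\om g^2+\om^{-1}(g')^2+bgg'$ is comparable to $J$. A direct computation gives
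\[
J_1'=(b'-\g b)gg'-2\g\om^{-1}(g')^2\les(t^2M)^{-1}J_1 .
\]
The claim follows since $\int_{t_0}^\infty(t^2M)^{-1}dt\le1$.
\end{proof}

Let $G_n(t,t')$ be the solution with $(g,g')(t')=(0,1)$. Let $\GG$ be the Duhamel operator for $\LL+m(t)$, whose symbol is $G_n$. By Lemma \ref{LEM:adia},
\begin{equation}\label{green}
\om_n(t)|G_n(t,t')|+|\dt G_n(t,t')|\les\Big(\frac{\om_n(t)}{\om_n(t')}\Big)^{\frac12}.
\end{equation}
In particular,
\begin{equation}\label{green2}
|G_n(t,t')|\les\min\Big(\frac1{\jb n},\,\frac{B(t)}{M(t')B(t')}\Big).
\end{equation}
The Duhamel formulation of \eqref{eff} reads
\begin{equation}\label{duh}
\psi=y+z-\GG\PP_K\NN(\psi),
\end{equation}
where $y$ solves $(\LL+m)y=0$ with the data $\PP_K(u_0,u_1)$, and $z=\sqrt2\,\al\,\GG\PP_K\xi$.

\subsection{The Picard expansion}
We need a norm on which Fourier multipliers act as on $L^2$, and which is stable under products. Let $(\tau_hW)(t,x)=W(t,x+h)$. We say that a random field $F(x,W)$ has \emph{type} $n\in\Z^2$ if
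\[
F(x+h,W)=e^{in\cdot h}F(x,\tau_hW)\qquad\text{for all }h\in\T^2 .
\]
Thus, $z(t)$ has type $0$ and $e^{in\cdot x}$ has type $n$. Types add under products and are preserved by Fourier multipliers. Fields of different types are orthogonal in $L^2(\Om\times\T^2)$. For a finite sum $F=\sum F_n$ with $F_n$ of type $n$, we set
\[
\|F\|_\A=\sum_n\|F_n\|_{L^2(\Om\times\T^2)} .
\]
A Fourier multiplier is bounded in this norm by the supremum of its symbol. Furthermore, the law of $|F_n(x)|$ does not depend on $x$. Hence, for fields with values in Wiener chaoses of bounded degree, \eqref{hyp} and H\"older's inequality yield
\begin{equation}\label{alg}
\|F\|_{L^r(\Om\times\T^2)}\les\|F\|_\A,\qquad\|F\wt F\|_\A\les\|F\|_\A\|\wt F\|_\A .
\end{equation}

Let $d_n=|\ft u_0(n)|+\jb n^{-1}|\ft u_1(n)|$, and note that $M(t)\le\om_n(t)\le\jb nM(t)$. From Lemma \ref{LEM:adia}, \eqref{green2}, and \eqref{par2}, we obtain
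\begin{equation}\label{yz}
\|y(t)\|_\A\les B(t)\sum_n\jb n^{\frac12}d_n\les B(t),\qquad\|z(t)\|_\A^2\les\al^2t\log K\prec B(t)^2
\end{equation}
for $t\le t_1$. Here, we used $s>\frac32$ and $t\le t_1\le B(t)^2$.

\begin{proposition}\label{PROP:layer}
There is an event $\Om_0$ of high probability, determined by $\PP_KW|_{[0,t_1]}$, such that, for any finite $r$ and $t\le t_1$,
\begin{equation}\label{layer}
\|\ind_{\Om_0}\psi(t)\|_{L^r(\Om\times\T^2)}\prec B(t),\qquad\|\ind_{\Om_0}\NN_t(\psi)\|_{L^2(\Om\times\T^2)}\prec\frac{\be M(t)B(t)}{\bar t}.
\end{equation}
\end{proposition}

\begin{proof}
Since $B\le1\le\ld\bar t$, it follows from \eqref{ids} that
\begin{equation}\label{coef}
\sum_{i=1}^{2q}(\ld\ta)^{2q-i}B^{2i}\les\frac{M^2B^2}{\ld\bar t}=\frac{\be M}{\bar t}.
\end{equation}
Thus, the second bound in \eqref{layer} follows from the first. Moreover, if $F$ and $\wt F$ have bounded degree and $\|F\|_\A,\|\wt F\|_\A\prec B(t)$, then \eqref{alg} and \eqref{coef} give
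\begin{equation}\label{lip}
\|\NN_t'(F)\|_\A\prec\frac{\be M}{\bar t},\qquad\|\NN_t(F)-\NN_t(\wt F)\|_\A\prec\frac{\be M}{\bar t}\|F-\wt F\|_\A .
\end{equation}
Define $\psi_{-1}=0$ and $\psi_j=y+z-\GG\PP_K\NN(\psi_{j-1})$. Note that $\int_0^{t_1}\bar t^{-1}dt\prec1$. By induction using \eqref{green2}, \eqref{yz}, and \eqref{lip}, we have
\begin{equation}\label{picard}
\|\psi_j(t)-\psi_{j-1}(t)\|_\A\prec\be^jB(t)
\end{equation}
on $[0,t_1]$, for each fixed $j\ge0$.

Now fix $j\ge5q(q+1)$ and $p>2+2q(q+1)$. Then, $w=\psi-\psi_j$ satisfies $w=-\GG\PP_KF$, where $F=\NN(\psi)-\NN(\psi_{j-1})$. Set
\[
I(t)=\int_0^t\frac{\|F(t')\|_{L^2}}{M(t')B(t')}\,dt' .
\]
The function $MB\ge1$ is non-decreasing and $M\le\ld^q$ on $[0,t_1]$. Hence, \eqref{green2} gives
\[
\|w(t)\|_{L^2}\les B(t)I(t),\qquad\|w(t)\|_{H^1}\les\ld^qB(t)I(t).
\]
By interpolation and Sobolev's inequality, $\|w\|_{L^{2p/(p-2)}}\les\ld^{2q/p}BI$. Taylor's formula shows that
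\[
|F|\les|\NN(\psi_j)-\NN(\psi_{j-1})|+|\NN'(\psi_j)|\,|w|+\ld^{2q}(1+|\psi_j|+|w|)^{k-2}w^2 .
\]
Therefore, as long as $I(t)\le\ld^{-5q}$, we have $I\les a_0+a_1I+a_2I^2$, where
\begin{align*}
a_0&=\int_0^{t_1}(MB)^{-1}\|\NN(\psi_j)-\NN(\psi_{j-1})\|_{L^2}\,dt\prec\be^{j+1}\le\be\ld^{-5q},\\
a_1&=\ld^{\frac{2q}p}\int_0^{t_1}M^{-1}\|\NN'(\psi_j)\|_{L^p}\,dt\prec\ld^{\frac{2q}p-\frac1{q+1}},\\
a_2&=\ld^{4q}\int_0^{t_1}(1+\|\psi_j\|_{L^{2k}})^{k-2}\,dt\prec\ld^{4q}.
\end{align*}
These three bounds hold in expectation, by \eqref{alg}, \eqref{lip}, and \eqref{picard}. The exponent in the bound for $a_1$ is negative. A continuity argument now shows that $\Om_0=\{I(t_1)\le\ld^{-5q}\}$ has high probability. On $\Om_0$, we have $\|w(t)\|_{L^r}\les\|w(t)\|_{H^1}\les B(t)$. Together with \eqref{alg} and \eqref{picard}, this proves the first bound in \eqref{layer}.
\end{proof}

\subsection{The law at the end of the layer}
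Let $\phi=\psi/\sqrt\ta$ and $a=\ta'/(2\ta)$, so that $\dt\phi=(\dt\psi-a\psi)/\sqrt\ta$. In this subsection, we use a real orthonormal basis of sines and cosines for the range of $\PP_K$, still indexed by $|n|\le K$. The state of the system is
\[
X=(X_n)_{|n|\le K},\qquad X_n=(\jb n\phi_n,\dt\phi_n)\in\R^2 .
\]
Let $\mu$ be the centered Gaussian measure with covariance $\al^2\mathrm{Id}$ in these coordinates. We define the potentials
\begin{equation}\label{U}
V_t(\phi)=\ta^{2q}\sum_{i=0}^{2q}\frac{c_i\ld^{2q-i}}{2i+2}\int_{\T^2}\phi^{2i+2}dx,\qquad U_t(\phi)=V_t(\phi)-\frac{1+a^2}2\|\phi\|_{L^2}^2 .
\end{equation}

\begin{proposition}\label{PROP:dom}
There is a random variable $\RR\prec M_1^2$, determined by $\PP_KW|_{[0,t_1]}$, such that, for any measurable $G\ge0$,
\begin{equation}\label{dom}
\E\big[e^{-\al^{-2}\RR}\,G(X(t_1))\big]\le\int G\,e^{-\al^{-2}U_{t_1}}d\mu .
\end{equation}
\end{proposition}

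\begin{proof}
Write $X(t_1)=\bar X+Z+Y$, according to the three terms in \eqref{duh}. The $Z_n$ are independent centered Gaussian vectors with covariances $\al^2\Sigma_n$, where
\begin{equation}\label{Sig}
\Sigma_n=\frac2{\ta(t_1)}\int_0^{t_1}v_n(t')\otimes v_n(t')\,dt',\qquad v_n(t')=\big(\jb nG_n,\ \dt G_n-a(t_1)G_n\big)(t_1,t').
\end{equation}

\smallskip\noindent
{\bf Step 1: the mean and the nonlinear part.}
Note that $a(t_1)\les t_1^{-1}\le M_1$. By Lemma \ref{LEM:adia} and \eqref{ids},
\begin{equation}\label{Xbar}
|\bar X|^2\les t_1^{-1}\sum_n\om_n(t_1)\om_n(0)d_n^2\les\frac{M_1}{t_0t_1}=M_1^2 .
\end{equation}
Since $\om_n(t_1)/\om_n(t)\le M_1/M(t)=B(t)^2/t_1$, the bounds \eqref{green} and \eqref{layer} give
\begin{equation}\label{Y}
|Y|\les t_1^{-1}\int_0^{t_1}B\,\|\NN(\psi)\|_{L^2}\,dt\prec\be M_1 .
\end{equation}
Similarly,
\begin{equation}\label{cost}
\int_0^{t_1}\|\NN(\psi)\|_{L^2}^2\,dt\prec\frac{\be^2}{t_0}\sup_{t\le t_1}\frac{M(t)}{\bar t}\le M_1^2 .
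\end{equation}
Indeed, for $q\ge1$ the supremum equals $M_1/t_1$. For $q=\frac12$ it equals $t_0^{-2}$, and $\be=t_0^2$.

\smallskip\noindent
{\bf Step 2: the covariances.}
Let $C_1$ be a large constant, and first suppose that $|n|>C_1M_1$. The function $g(t)=e^{\g(t-t')/2}G_n(t,t')$ solves $g''+\om^2g=0$, where $\om=(|n|^2+m-\g^2/4)^{\frac12}$ is non-decreasing. Then, $b=g'+i\om g$ satisfies $|b'-i\om b|\le(\om'/\om)|b|$ and $b(t')=1$. Since $\int_0^{t_1}\om'/\om\,dt\les M_1^2/|n|^2$, we obtain
\[
v_n(t')=e^{-\g(t_1-t')/2}(\sin\Theta,\cos\Theta)+O(M_1/|n|),\qquad\Theta=\int_{t'}^{t_1}\om\,dt .
\]
We insert this in \eqref{Sig}. After one integration by parts, the terms containing $e^{\pm2i\Theta}$ contribute $O((t_1|n|)^{-1})$. Hence,
\begin{equation}\label{Shi}
\Sigma_n=\mathrm{Id}+O(M_1/|n|),\qquad|n|>C_1M_1 .
\end{equation}
We fix $C_1$ so that the error has norm at most $\frac12$.

For the remaining frequencies, we claim that
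\begin{equation}\label{Slo}
\operatorname{tr}\Sigma_n\les M_1/\jb n,\qquad\det\Sigma_n\gtrsim M_1^{-4},\qquad|n|\le C_1M_1 .
\end{equation}
The first bound follows from \eqref{green}. For the second, restrict the integral in \eqref{Sig} to $t_1-t'\le c/M_1$ with $c$ small. On this interval, $G_n=(t_1-t')(1+O(c))$ and $\dt G_n=1+O(c)$. The Gram determinant of these two functions is $(c/M_1)^4(\frac1{12}+O(c))$, and it is unchanged when $a(t_1)G_n$ is subtracted from $\dt G_n$. This proves \eqref{Slo}.

\smallskip\noindent
{\bf Step 3: the density.}
Let $\nu$ be the law of $\bar X+Z$ and let $Q=\al^2\log\frac{d\nu}{d\mu}$. Then, $2Q=\sum_nQ_n$, where
\[
Q_n=|X_n|^2-\big\langle\Sigma_n^{-1}(X_n-\bar X_n),X_n-\bar X_n\big\rangle-\al^2\log\det\Sigma_n .
\]
We evaluate this at $X(t_1)$. For $|n|\le C_1M_1$, we drop the second term. By \eqref{Xbar}, \eqref{Y}, and \eqref{Slo}, the sum over these frequencies is $\prec M_1^2$. For $|n|>C_1M_1$, let $D_n=\mathrm{Id}-\Sigma_n^{-1}=O(M_1/|n|)$. Expanding the squares, we find
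\[
Q_n\le C\big(|\bar X_n|^2+|Y_n|^2+|D_nZ_n|^2\big)+2\jb{\bar X_n,Z_n}+\big\{\jb{D_nZ_n,Z_n}-\al^2\log\det\Sigma_n\big\}.
\]
The terms in braces are independent, with means $\al^2(\operatorname{tr}\Sigma_n-2-\log\det\Sigma_n)$. By \eqref{Shi}, their means and variances are $O(\al^2M_1^2|n|^{-2})$, and so is $\E|D_nZ_n|^2$. The sum of these bounds over $|n|\le K$ is $\prec M_1^2$ by \eqref{par2}. Finally, the sum of the terms $\jb{\bar X_n,Z_n}$ is centered with variance $O(|\bar X|^2)$. We conclude that $Q(X(t_1))\prec M_1^2$.

\smallskip\noindent
{\bf Step 4: conclusion.}
Apply Lemma \ref{LEM:gir}\,(i) on $[0,t_1]$ with $h=-(\sqrt2\al)^{-1}\PP_K\NN(\psi)$. By \eqref{duh}, $\psi$ is the solution of the linear equation driven by $\wt W$. Hence, $\E[\DD\,G(X(t_1))]\le\int G\,d\nu$ for all $G\ge0$. This gives \eqref{dom} with
\[
\RR=-\al^2\log\DD+Q(X(t_1))+U_{t_1}(\phi(t_1)).
\]
The first term is the sum of $\frac14\int\|\PP_K\NN(\psi)\|_{L^2}^2dt$ and a continuous local martingale whose quadratic variation is bounded by a multiple of the same integral. By \eqref{cost}, it is $\prec M_1^2$. Lastly, \eqref{layer} and \eqref{ids} give $\|\phi(t_1)\|_{L^{k+1}}\prec1$, so that $U_{t_1}\le V_{t_1}\prec M_1^2$.
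\end{proof}

\section{On the effective equation at later times}\label{SEC:late}

\begin{proposition}\label{PROP:late}
Let $0<\dl\le\frac14$. There is an event $\Om_1\subset\Om_0$ of high probability, determined by $\PP_KW$, such that, for any finite $r$,
\begin{align}
\|\ind_{\Om_1}V_t(\phi(t))\|_{L^r(\Om)}&\les\ld^\dl m(t),&&t_1\le t\le T,\label{late1}\\
\|\ind_{\Om_1}\psi(t)\|_{L^r(\Om\times\T^2)}&\les\ell^k,&&0\le t\le T.\label{late2}
\end{align}
\end{proposition}

It will be essential that the exponent in \eqref{late2} does not depend on $A$. The energy identity alone would only give a power of $K$.

\begin{proof}
From $\ta'+\g\ta=1$, we obtain $2a+\g=\ta^{-1}$ and $a'+a^2+\g a=-a^2$. Moreover, $f_{\ld\ta}(\sqrt\ta\phi)=\ta^{2q+\frac12}f_\ld(\phi)$. Thus, \eqref{eff} becomes
\begin{equation}\label{lang}
\dt^2\phi+\ta^{-1}\dt\phi+(1-\Delta)\phi+\nabla U_t(\phi)=\sqrt{2\ta^{-1}}\,\al\,\PP_K\xi,
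\end{equation}
where $\nabla$ is the $L^2$-gradient on the range of $\PP_K$.

For $t\ge t_1$, we have $t^2m(t)\gtrsim(t_1M_1)^2=t_0^{-2}$. We also have $V_t\ge\frac12m\|\phi\|_{L^2}^2$ and $1+a^2+t|(a^2)'|\les t^{-2}$. Since $\dt V_t=(m'/m)V_t$ and $0<m'/m\les t^{-1}$, it follows that
\begin{equation}\label{kap}
U_t=(1+O(t_0^2))V_t,\qquad\dt U_t\le\kappa(t)U_t,\qquad\kappa(t):=\frac{m'(t)}{m(t)}+\frac{Ct_0^2}t .
\end{equation}
In particular,
\begin{equation}\label{kap2}
\exp\Big(\int_{t_1}^t\kappa\,dt'\Big)\les\frac{m(t)}{m(t_1)}\sim\frac{m(t)}{M_1^2}.
\end{equation}
Therefore, Lemma \ref{LEM:jar} applies to \eqref{lang} with $\Gamma=\ta^{-1}$ and $\Phi_t=\frac12\|\phi\|_{H^1}^2+U_t$. Set
\[
\RR_t=\RR+\int_{t_1}^t\kappa(t')\,U_{t'}(\phi(t'))\,dt' .
\]
The Markov property at time $t_1$, Proposition \ref{PROP:dom}, Lemma \ref{LEM:jar}, and \eqref{kap} yield
\begin{equation}\label{main}
\E\big[e^{-\al^{-2}\RR_t}\,G(X(t))\big]\le\int G\,e^{-\al^{-2}U_t}d\mu
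\end{equation}
for any continuous $G\ge0$.

First, take $G=e^{\al^{-2}U_t}$. We see that $S_t=(U_t(\phi(t))-\RR_t)_+$ satisfies $P(S_t>x)\le e^{-x/\al^2}$, so that $\|S_t\|_{L^r(\Om)}\les1$. On the event $\Om_1=\Om_0\cap\{\RR\le\ld^\dl M_1^2\}$, we have
\[
U_t(\phi(t))\le\ld^\dl M_1^2+S_t+\int_{t_1}^t\kappa(t')\,U_{t'}(\phi(t'))\,dt' .
\]
We apply Gronwall's inequality pathwise and then take the $L^r(\Om)$-norm. In view of \eqref{kap} and \eqref{kap2}, this proves \eqref{late1}. It also gives $\|\ind_{\Om_1}(\RR_t)_+\|_{L^r(\Om)}\les\ld^{2q+\dl}$.

Next, fix $x\in\T^2$ and take $G=e^{\pm\phi(x)/\al}$. Since $U_t\ge0$, the right-hand side of \eqref{main} is at most $\exp(\frac12\sum_{|n|\le K}\jb n^{-2})\le e^{C\log K}$. Hence, the positive part of $\al^{-1}|\phi(t,x)|-\al^{-2}\RR_t$ is $O(\log K)$ in $L^r(\Om)$. By \eqref{par2},
\[
\|\ind_{\Om_1}\phi(t,x)\|_{L^r(\Om)}\les\al^{-1}\ld^{2q+\dl}+\log K\les\ell^k .
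\]
This proves \eqref{late2} for $t\ge t_1$. For $t\le t_1$, it follows from Proposition \ref{PROP:layer}.
\end{proof}

\begin{proposition}\label{PROP:psi}
For any $A>0$ and $\eps>0$, the solution $\psi$ to \eqref{eff} tends to $0$ in probability in $H^{-\eps}([0,T];H^{-\eps}(\T^2))$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{LEM:crit} with $s=0$, $R=\ld$, $c=\frac19$, and the events $\Om_1$. Since all the terms of $V_t$ are non-negative, \eqref{late1} implies
\begin{equation}\label{mom}
\sum_{i=0}^{2q}\ld^{-i}\,\E\Big[\ind_{\Om_1}\int\phi(t)^{2i+2}dx\Big]\les\ld^\dl,\qquad t_1\le t\le T .
\end{equation}
Together with \eqref{layer}, this gives \eqref{crit1}. Moreover,
\[
\frac{|\NN_t(\psi)|}{m(t)}\les\sum_{i=1}^{2q}\ld^{-i}|\phi|^{2i+1}\le\ld^{-\frac12}\sum_{i=1}^{2q}\big(\ld^{1-i}\phi^{2i}+\ld^{-i}\phi^{2i+2}\big),
\]
and hence \eqref{mom} yields
\begin{equation}\label{small}
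\E\big[\ind_{\Om_1}\|\NN_t(\psi)\|_{L^1}\big]\les\ld^{\dl-\frac12}m(t),\qquad t_1\le t\le T.
\end{equation}
Let $\rho$, $n$, and $\zeta$ be as in Lemma \ref{LEM:crit}, and note that $\rho^{-1}\ge t_1$. We may assume $|n|\le K$. Testing \eqref{eff} against $\zeta/m$, we obtain
\[
\int\zeta\,\ft\psi(n)\,dt=-\int\ft\psi(n)\,(\dt^2-\g\dt+|n|^2)\frac\zeta m\,dt+\sqrt2\,\al\int\frac\zeta m\,d\ft W(n)-\int\frac\zeta m\,\ft{\NN(\psi)}(n)\,dt .
\]
We have $\|\zeta/m\|_{C^2}\les\ld^{-2q}\rho^{2q+2}\|\zeta\|_{C^2}$ and $2q\ge1$. We estimate the three terms by \eqref{crit1}, It\^o's isometry, and \eqref{small}, respectively. Their sum is $O(\rho^{2q+4}\ld^{-1/4}\|\zeta\|_{C^2})$ in $L^1(\Om_1)$, which proves \eqref{crit2}.
\end{proof}

\section{Proof of Theorem \ref{THM:main}}\label{SEC:proof}

\subsection{Setup}
Let $\eta=\frac1k$, so that $H^{1-\eta}(\T^2)\subset L^{2k}(\T^2)$, and let $\PP_K^\perp=\mathrm{Id}-\PP_K$. With $\Psi$ as in \eqref{Psi}, define
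\[
u^{(1)}=\Psi+\psi,\qquad\EE=(u^{(1)})^k-\PP_Kf_{\ld\ta}(\psi).
\]
The second order term $u^{(2)}$ is the solution to
\[
\LL u^{(2)}=-\EE,\qquad(u^{(2)},\dt u^{(2)})|_{t=0}=\PP_K^\perp(u_0,u_1).
\]
The residual term $w$ is the maximal solution in $\HH^{1-\eta}$, with zero data, to
\begin{equation}\label{w}
\LL w=-\PP_K^\perp F,\qquad F=(u^{(1)}+u^{(2)}+w)^k-(u^{(1)})^k .
\end{equation}
It is constructed by the usual contraction argument and is adapted. Since $\EE$ and $F$ take values in $L^2$, both $u^{(2)}$ and $w$ are in fact continuous in $\HH^1$. Adding the equations, we see that $\wt u=u^{(1)}+u^{(2)}+w$ has the data $(u_0,u_1)$ and satisfies
\begin{equation}\label{tu}
\LL\wt u+\wt u^k=\sqrt2\,\al\PP_N\xi+\PP_KF .
\end{equation}

\subsection{On the second order term}

\begin{lemma}\label{LEM:second}
With high probability, we have
\[
\|u^{(1)}\|_{L^{2k}([0,T]\times\T^2)}\le\ell^C\qquad\text{and}\qquad\|u^{(2)}\|_{C_TH^{1-\eta}}\le\ell^CK^{-\frac\eta2}.
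\]
\end{lemma}

\begin{proof}
Let $\Om_1$ be as in Proposition \ref{PROP:late} with $\dl=\frac14$. For $K<|n|\le N$ and $\om=(|n|^2-\g^2/4)^{\frac12}$, we have
\begin{equation}\label{var}
\s_n(t):=\E|\ft\Psi(t,n)|^2=2\al^2\int_0^te^{-\g t'}\frac{\sin^2(t'\om)}{\om^2}\,dt'=\frac{\al^2\ta(t)}{|n|^2}+O(|n|^{-3}).
\end{equation}
For the other $n$, $\s_n=0$. Thus, $\s(t):=\E[\Psi(t,x)^2]=\ld\ta(t)+O(K^{-1})\les\ell$. Together with \eqref{late2}, this gives the bound on $u^{(1)}$, as well as
\begin{equation}\label{E0}
\|\ind_{\Om_1}\EE(t)\|_{L^2(\Om;L^2)}\les\ell^C .
\end{equation}
By \eqref{herm},
\[
\EE=\sum_{j=1}^k\frac1{j!}f_\s^{(j)}(\psi)H_j(\Psi;\s)+\big(f_\s(\psi)-f_{\ld\ta}(\psi)\big)+\PP_K^\perp f_{\ld\ta}(\psi).
\]
By \eqref{late2}, the last two terms are $O(\ell^CK^{-1})$ in $L^2(\Om_1;H^{-2})$. For the sum, we use the independence of $\Psi$ and $(\psi,\Om_1)$. The $j$-fold convolution of $(\s_n)_n$ is bounded by $\s^{j-1}\sup_n\s_n\les\ell^{j-1}K^{-2}$. Hence, for any deterministic $G\in L^2(\T^2)$ and any $n$,
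\[
\E\Big|\int G\,H_j(\Psi;\s)\,e^{-in\cdot x}dx\Big|^2=j!\sum_{n_0+\dots+n_j=n}|\ft G(n_0)|^2\s_{n_1}\cdots\s_{n_j}\les\ell^{j-1}K^{-2}\|G\|_{L^2}^2 .
\]
We apply this conditionally on $\PP_KW$, with $G=f_\s^{(j)}(\psi)$, and sum against $\jb n^{-4}$. This gives
\[
\|\ind_{\Om_1}\EE(t)\|_{L^2(\Om;H^{-2})}\les\ell^CK^{-1}.
\]
By interpolation with \eqref{E0}, $\EE(t)$ is $O(\ell^CK^{-\eta/2})$ in $L^2(\Om_1;H^{-\eta})$. The data of $u^{(2)}$ are $O(K^{-\eta})$ in $\HH^{1-\eta}$. The lemma now follows from the energy estimate for $\LL$ and Markov's inequality.
\end{proof}

\subsection{End of the proof}
Define the stopping time
\[
\tau=\min\Big(T,\ \inf\big\{t:\|(w,\dt w)(t)\|_{\HH^{1-\eta}}\ge1\ \text{ or }\ \|F\|_{L^2([0,t]\times\T^2)}\ge\ell^{-1}\big\}\Big).
\]
Suppose that the bounds of Lemma \ref{LEM:second} hold, with $A$ large enough that the second one is at most $1$. On $[0,\tau]$, H\"older's and Sobolev's inequalities and the energy estimate for \eqref{w} give
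\[
\|F\|_{L^2_{t,x}}\les\ell^C\big(K^{-\frac\eta2}+\|w\|_{L^\infty_tH^{1-\eta}}\big),\qquad\|(w,\dt w)\|_{L^\infty_t\HH^{1-\eta}}\les K^{-\eta}\|F\|_{L^2_{t,x}} .
\]
Since $C$ depends only on $k$, we can now fix $A$ so that $\ell^CK^{-\eta/2}\le\ell^{-2}$. Then, both norms are $O(\ell^{-2})$. Therefore, with high probability,
\begin{equation}\label{good}
\tau=T\qquad\text{and}\qquad\|u^{(2)}+w\|_{C_TL^2}\le\ell^{-1}.
\end{equation}

Let
\[
\wt W=\PP_NW+\int_0^\cdot h\,dt,\qquad h=(\sqrt2\al)^{-1}\ind_{[0,\tau]}\PP_KF .
\]
By \eqref{par2}, we have $\int_0^T\|h\|_{L^2}^2dt\le\ell^{-1}$ almost surely. By Lemma \ref{LEM:gir}\,(ii), the total variation distance between the laws of $u_N=\mathcal S_N(\PP_NW)$ and $\mathcal S_N(\wt W)$ tends to $0$. On the event \eqref{good}, the equation \eqref{tu} and pathwise uniqueness show that
\[
\mathcal S_N(\wt W)=\Psi+\psi+u^{(2)}+w\qquad\text{on }[0,T].
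\]
By \eqref{var}, $\E\|\Psi\|_{L^2_TH^{-\eps}}^2\les K^{-2\eps}$. In view of Proposition \ref{PROP:psi} and \eqref{good}, we conclude that $\mathcal S_N(\wt W)$ tends to $0$ in probability in $H^{-\eps}([0,T];H^{-\eps}(\T^2))$. Hence, so does $u_N$. This proves Theorem \ref{THM:main}.

\section{On the triviality of the hyperbolic $\Phi^4_3$-model}\label{SEC:3d}

\subsection{The free energy}
In this section, $u=u_N$ solves \eqref{3d} and $m=m_N$. We write $\|v\|_m^2=\|\nabla v\|_{L^2}^2+m\|v\|_{L^2}^2$, and $\mu$ now denotes the law of $(z_{0,N},z_{1,N})$. By \eqref{gap}, the variance of $z_{0,N}(x)$ is $m/3$. We set $\wick{u^j}=H_j(u;m/3)$ and $U(u)=\frac14\int\wick{u^4}\,dx$. Then, \eqref{3d} takes the form
\begin{equation}\label{3d2}
(\LL+m)u+\PP_N\wick{u^3}=\sqrt{2\g}\,\PP_N\xi ,
\end{equation}
and the Gibbs measure, proportional to $e^{-U}\mu$, is invariant.

Let $\nu_t$ be the law of $(u,\dt u)(t)$, and let $\mathrm{Ent}$ denote the relative entropy. The entropy relative to an invariant measure does not increase under a Markov evolution. Hence,
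\begin{equation}\label{ent}
\mathrm{Ent}(\nu_t|\mu)+\E[U(u(t))]\le\tfrac12\|\PP_Nu_0\|_m^2+\tfrac12\|\PP_Nu_1\|_{L^2}^2+\tfrac14\|\PP_Nu_0\|_{L^4}^4\les N,
\end{equation}
the middle expression being the value at $t=0$. Talagrand's inequality \cite{Tal} states that a probability measure $\nu$ on $\R^D$ can be coupled with the standard Gaussian measure so that the mean square distance is at most twice the relative entropy of $\nu$. Thus, for each fixed $t$, we can realize the law of $u(t)$ as $z+v$, where $z$ has the law of $z_{0,N}$ and
\begin{equation}\label{ent2}
\E\big[\tfrac12\|v\|_m^2+U(z+v)\big]\les N .
\end{equation}

The following estimate is of the type used in the variational method of Barashkov and Gubinelli \cite{BG}. The large mass makes it elementary.

\begin{lemma}\label{LEM:coer}
We have $\E\big[\|v\|_m^2+\|v\|_{L^4}^4\big]\les N\log N$, uniformly in $t$.
\end{lemma}

\begin{proof}
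The bound $\sum_{n_1+n_2=n}\jb{n_1}^{-2}\jb{n_2}^{-2}\les\jb n^{-1}$ on $\Z^3$ gives
\begin{equation}\label{W3}
\E|\ft z(n)|^2\les\jb n^{-2},\qquad\E\big|\ft{\wick{z^2}}(n)\big|^2\les\jb n^{-1},\qquad\E\big|\ft{\wick{z^3}}(n)\big|^2\les\log N,
\end{equation}
and these coefficients vanish for $|n|>3N$. In particular, $\E\|\wick{z^3}\|_{H^{-1}}^2\les N\log N$. Let $\Delta_J$, with $J\ge1$ dyadic, be smooth Littlewood--Paley projectors. Let $\mathcal O$ be the event that
\[
\|\Delta_Jz\|_{L^\infty}\le N^{\frac1{10}}J^{\frac12}\quad\text{and}\quad\|\Delta_J\wick{z^2}\|_{L^\infty}\le N^{\frac1{10}}J\quad\text{for all }J .
\]
By \eqref{W3}, \eqref{hyp}, and Bernstein's inequality, $P(\mathcal O^c)\les N^{-100}$. We expand
\[
U(z+v)=U(z)+\int\Big(\wick{z^3}\,v+\tfrac32\wick{z^2}\,v^2+zv^3+\tfrac14v^4\Big)dx .
\]
We use $\|\Delta_JG\|_{L^1}\les\min(\|G\|_{L^1},J^{-1}(\|G\|_{L^1}+\|\nabla G\|_{L^1}))$ and $\|v\|_{L^2}\les N^{-1/2}\|v\|_m$. Since only $O(\log N)$ blocks contribute, on $\mathcal O$ we obtain
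\begin{align*}
\Big|\int\wick{z^2}\,v^2dx\Big|&\les N^{\frac1{10}}(\log N)\|v\|_{L^2}\|v\|_{H^1}\les N^{-\frac13}\|v\|_m^2,\\
\Big|\int zv^3dx\Big|&\les N^{\frac1{10}}(\log N)\|v\|_{L^4}^2\|v\|_{L^2}^{\frac12}\|v\|_{H^1}^{\frac12}\les N^{-\frac18}\|v\|_{L^4}^2\|v\|_m .
\end{align*}
Therefore, on $\mathcal O$,
\[
\tfrac12\|v\|_m^2+U(z+v)\ge\tfrac14\|v\|_m^2+\tfrac18\|v\|_{L^4}^4+U(z)-C\|\wick{z^3}\|_{H^{-1}}^2 .
\]
On $\mathcal O^c$, we use the crude bound $U(z+v)\ge\frac1{64}\|v\|_{L^4}^4-\|z\|_{L^4}^4-CN^2$. Now, $\E[U(z)]=0$, and both $U(z)$ and $\|z\|_{L^4}^4$ are $O(N^2)$ in $L^2(\Om)$. The lemma follows by taking expectations and using \eqref{ent2}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:3d}}
By Lemma \ref{LEM:coer} and \eqref{W3}, we have
\begin{equation}\label{3a}
\E\|v\|_{L^2}^2+\E\|u(t)\|_{H^{-1/2}}^2+\E\|\wick{z^2}\|_{H^{-1}}^2\les\log N .
\end{equation}
From $\wick{u^3}=\wick{z^3}+3\wick{z^2}\,v+3zv^2+v^3$, we obtain
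\[
\big|\ft{\wick{u^3}}(n)\big|\les\big|\ft{\wick{z^3}}(n)\big|+\jb n\|\wick{z^2}\|_{H^{-1}}\|v\|_{H^1}+\|zv^2\|_{L^1}+\|v\|_{L^2}\|v\|_{L^4}^2 .
\]
For the third term, we use $\|z\|_{L^\infty}\les N^{3/5}$ on $\mathcal O$ and H\"older's inequality on $\mathcal O^c$. For the others, we use the Cauchy--Schwarz inequality. By \eqref{W3}, \eqref{3a}, and Lemma \ref{LEM:coer}, this yields
\[
\E\big|\ft{\wick{u^3}}(t,n)\big|\les\jb nN^{\frac23},
\]
uniformly in $t$. Finally, we test \eqref{3d2} against $\zeta/m$ with $\zeta\in C_c^2((0,T))$, as in the proof of Proposition \ref{PROP:psi}. Since $m\sim N$, we find
\[
\E\Big|\int\zeta(t)\,\ft u(t,n)\,dt\Big|\les\jb n^3N^{-\frac13}\|\zeta\|_{C^2}.
\]
Together with \eqref{3a}, this verifies the hypotheses of Lemma \ref{LEM:crit} with $s=-\frac12$, $R=N$, and $c=\frac13$. Theorem \ref{THM:3d} follows.

\end{document}
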